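# On generalized hyperkähler triples and the $\mathcal N=3$ deformation of $AdS_4\times\mathbb{CP}^3$ by a Romans mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaiotto and Tomasiello predicted in 2009 that massive type IIA supergravity has a solution on $AdS_4\times\mathbb{CP}^3$ with $\mathcal N=3$ supersymmetry, and constructed it to first order in the mass. We prove that such a solution exists for all positive values of the mass, the level and the rank, and we give it in closed form. The proof encodes three supersymmetries by six closed differential forms in one orbit of the Clifford group of $T\oplus T^*$, following Goto's treatment of generalized geometric structures.

**Contents**

- §0. Introduction
- §1. Generalized $G_2$ structures and supersymmetry
- §2. Generalized hyperkähler triples
- §3. Invariant triples
- §4. Construction of the solutions
- §5. Periods

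## §0. Introduction

In [Go], Goto defines a geometric structure as a system of closed forms lying in one orbit of the Clifford group of $T\oplus T^*$. His main tool is that $d$, conjugated by an element of this group, remains an operator of Clifford order 3. This confines the obstruction to a small subbundle, where a soft argument can remove it. We apply his description by closed forms to an existence problem in supergravity.

The type IIA solution $AdS_4\times\mathbb{CP}^3$ is the proposed dual of a Chern–Simons theory with levels $(k,-k)$ and rank $N$ [ABJM]. Gaiotto and Tomasiello [GT1] argued that a non-zero sum of the levels corresponds to a Romans mass $F_0$. They predicted four deformations, with $\mathcal N=0,1,2,3$. The first two are homogeneous and explicit. The third was found numerically in [AJTZ], following [PZ]. The fourth should have symmetry $SO(3)\times SO(3)$, and was constructed to first order in $F_0$ in [GT2].

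As far as we know, the existence of this $\mathcal N=3$ solution has remained open for every $F_0\neq0$. The only smooth massive $\mathcal N=3$ $AdS_4$ solution known to us is the one on $S^6$ of [PR], [DLMTV]. We prove the following.

**Theorem 4-4.** *Let $0<m<1$ and put*
$$U=(1-t^2)(1-mt^2),\quad Q=1+m-2mt^2,\quad D=1-mt^4,\quad G=Q+3mt^2D. \tag{0-1}$$
*Type IIA supergravity with $F_0=1$ has a smooth source-free solution on $AdS_4\times\mathbb{CP}^3$ with $\mathcal N\ge3$, invariant under $SO(3,2)\times SO(3)\times SO(3)$. Its string frame metric and dilaton are*
$$g_{10}=L^2\Big(g_{AdS_4}+\frac QU\,dt^2+\frac{t^2Q}{D}|\sigma|^2+\frac UD\,\eta^2+\frac{QD}{G}\Big|\Sigma+i\frac{\sqrt U}{D}\sigma\Big|^2\Big),$$
$$L^4=\frac{3mD}{Q},\qquad e^{2\phi}=\frac{L^2D}{G}. \tag{0-2}$$

Here $t\in[0,1]$ labels the orbits in $\mathbb{CP}^3$, and $\sigma,\Sigma,\eta$ are the 1-forms of §3. The result is not perturbative, and after rescaling it covers all the predicted fluxes.

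**Theorem 5-2.** *Let $n_0>0$ and $n_2,n_4,n_6$ be real numbers. Put*
$$I_2=n_2^2-2n_0n_4,\qquad I_3=n_2^3-3n_0n_2n_4+3n_0^2n_6 .$$
*These numbers are the Page fluxes of a rescaled solution of Theorem 4-4 if and only if $I_2>0$ and $I_3>I_2^{3/2}$. The solution is then unique in this family. In particular, $(n_0,k,0,N)$ occurs for all positive $n_0,k,N$.*

We make no claim about the duality itself, or about uniqueness outside this family.

The paper is arranged as follows. In §1 we quote the two results from supergravity that we use. In §2 we introduce generalized hyperkähler triples. They are modelled on the circle quotient of a hyperkähler 8-manifold, fibred over $\mathbb R^3$ by its moment map, with the fibres replaced by generalized structures in the sense of [Hi], [Hu]. We prove a criterion for three supersymmetries (Theorem 2-4) and locate the obstruction to the Bianchi identity (Proposition 2-5). Goto removes his obstruction by a cohomological condition; ours is removed by a dilation symmetry. In §3 we reduce the criterion to two scalar equations. In §4 we solve them and prove smoothness. In §5 we compute the fluxes.

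Juxtaposition of forms means the wedge product, and $\alpha_{[k]}$ is the part of $\alpha$ of degree $k$.

## §1. Generalized $G_2$ structures and supersymmetry

### §1-1

An element $X+\xi$ of $T\oplus T^*$ acts on forms by $\iota_X+\xi\wedge$. Given a metric, put $c^\pm(\xi)=\xi\wedge\pm\iota_{\xi^\sharp}$. These operators generate two anticommuting Clifford algebras, so $\mathrm{Spin}(n)\times\mathrm{Spin}(n)$ acts on forms.

In dimension 7, let $\Gamma$ be the product of the $c^+(e^j)$ over an oriented orthonormal coframe. On forms of even degree $k$ it equals $(-1)^{k/2}*$.

A *generalized $G_2$ structure* for a metric $g$ is a pair $(\Psi_+,\Psi_-=\Gamma\Psi_+)$ lying at each point in the $\mathrm{Spin}(7)\times\mathrm{Spin}(7)$ orbit of $(1-*\varphi,\ \mathrm{vol}-\varphi)$, where $\varphi$ is the standard $G_2$ form. It is the bilinear of two unit spinors $(\chi_1,\chi_2)$, which it determines up to a common sign [W].

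### §1-2

Consider type IIA fields on $\mathbb R^{1,2}\times M^7$ of the following form. The string frame metric is $e^{2A}g_{\mathbb R^{1,2}}+g$. The dilaton $\phi$ and the closed 3-form $H$ live on $M$. The Ramond–Ramond flux is $F+e^{3A}\mathrm{vol}_3\,\Gamma F$, where $F=F_0+F_2+F_4+F_6$ is a form on $M$. Put $d_H=d-H\wedge$.

**Theorem 1-1** ([HLMT]; also [DLPPT] with zero cosmological constant). *Suppose a generalized $G_2$ structure satisfies*
$$d_H(e^{2A-\phi}\Psi_-)=0,\qquad d_H(e^{3A-\phi}\Psi_+)=e^{3A}\Gamma F,\qquad g(\Psi_+,F)=0. \tag{1-1}$$
*Then $e^{A/2}(\chi_1,\chi_2)$, tensored with any constant spinor of $\mathbb R^{1,2}$, solves the Killing spinor equations.*

The last equation is usually written as the vanishing of the Mukai pairing of $\Psi_-$ with $F$. The sign in the second depends on conventions and is reversed by $\chi_2\mapsto-\chi_2$.

Now let the fields be $SO(3,2)$-invariant on a warped product $AdS_4\times Y^6$. The number of copies of the 4-dimensional spin representation among the Killing spinors is denoted by $\mathcal N$.

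**Theorem 1-2** ([LT], [KT]). *If $\mathcal N\ge1$, $dH=0$ and $d_HF=0$, then all field equations of massive type IIA supergravity hold.*

## §2. Generalized hyperkähler triples

### §2-1

Let $V$ be a Euclidean 4-space with oriented orthonormal coframe $e^4,\dots,e^7$. Put
$$\omega_1=e^{45}+e^{67},\qquad \omega_2=e^{46}-e^{57},\qquad \omega_3=e^{47}+e^{56}.$$
On even forms we use the pairing
$$\langle\alpha,\alpha'\rangle=\alpha_{[2]}\alpha'_{[2]}-\alpha_{[0]}\alpha'_{[4]}-\alpha_{[4]}\alpha'_{[0]},$$
which is invariant under $e^b$ for every 2-form $b$.

Put $S=-c^+(e^4)\cdots c^+(e^7)$. On even forms $S$ is $+1$ on $\Pi=\mathrm{span}(1-\mathrm{vol}_V,\omega_1,\omega_2,\omega_3)$ and $-1$ on $\Pi^\perp$. For $\psi\in\Pi$ we have $\langle\psi,\alpha\rangle=g(\psi,\alpha)\mathrm{vol}_V$.

A *frame* is a basis $(\psi_0,\dots,\psi_3)$ of $\Pi$ obtained from the displayed one by an element of $SO(4)$. The group $\mathrm{Spin}(4)\times\mathrm{Spin}(4)$ commutes with $S$. It acts transitively on frames, because $\Pi$ is the tensor product of two half-spin representations.

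**Lemma 2-1.** *Let $E,E'\in V\oplus V^*$. If $E\psi_1=E'\psi_2$ for some frame, then $E\psi_0=S(E'\psi_3)$.*

*Proof.* We may take the standard frame. Put $I_j\xi=\iota_{\xi^\sharp}\omega_j$, so that $I_1I_2=I_3$. Then
$$c^\pm(\xi)\omega_j=\pm c^\pm(I_j\xi)\psi_0,\qquad S\,c^\pm(\xi)\psi_0=\mp c^\pm(\xi)\psi_0 ,$$
and $\xi\mapsto c^\pm(\xi)\psi_0$ is injective. Write $E=c^+(\xi_+)+c^-(\xi_-)$, and similarly for $E'$. The hypothesis says $I_1\xi_\pm=I_2\xi'_\pm$, so $I_3\xi'_\pm=-\xi_\pm$. Hence $E'\psi_3=\sum\mp c^\pm(\xi_\pm)\psi_0=S(E\psi_0)$. ∎

### §2-2

Let $\zeta=(\zeta_1,\zeta_2,\zeta_3):M^7\to\mathbb R^3$ be a submersion with vertical bundle $V$. Fix a horizontal complement, and call a form *vertical* if it is annihilated by horizontal vectors. Put $\epsilon_1=d\zeta_2d\zeta_3$, define $\epsilon_2,\epsilon_3$ cyclically, and put $\epsilon=d\zeta_1d\zeta_2d\zeta_3$.

**Definition 2-2.** A *generalized hyperkähler triple* consists of these data, functions $A$ and $\phi$, an orientation and a metric $g_V$ on $V$, a field of frames $(\psi_0,\dots,\psi_3)$, and a vertical 2-form $b$. We put
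$$g=e^{-2A}\sum d\zeta_i^2+g_V,\qquad h=e^{-4A},$$
$$\tau=e^{-A-\phi}e^{-b}\psi_0,\qquad \rho_i=e^{A-\phi}e^{-b}\psi_i,$$
$$P_i=\rho_i+\epsilon_i\tau,\qquad \Phi_{ij}=d\zeta_iP_j+d\zeta_jP_i .$$

The system $(\Phi_{ij})$ lies at every point in one orbit of the conformal Clifford group. For a vertical volume form $\nu$ we have
$$\langle\rho_i,\rho_j\rangle=\delta_{ij}\nu,\qquad\langle\tau,\rho_i\rangle=0,\qquad\langle\tau,\tau\rangle=h\nu. \tag{2-1}$$

Let $H_0$ be a closed 3-form. Locally $d_{H_0}$ is a conjugate of $d$, hence a Clifford–Lie operator of order 3 in the sense of [Go]. On our fibration this takes the following form.

**Lemma 2-3.** *On vertical forms,*
$$d_{H_0}=d_V+\sum d\zeta_j\nabla_j+\sum\epsilon_jE_j+\epsilon\kappa . \tag{2-2}$$
*Here $d_V$ is the twisted differential of the fibres, each $E_j$ is a section of $V\oplus V^*$, and $-\kappa\epsilon$ is the purely horizontal part of $H_0$. Moreover*
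$$\langle\nabla_j\alpha,\alpha'\rangle+\langle\alpha,\nabla_j\alpha'\rangle=\mathcal L_j\langle\alpha,\alpha'\rangle,$$
*where $\mathcal L_j$ is the vertical part of the Lie derivative along the horizontal lift of $\partial/\partial\zeta_j$.*

*Proof.* Decompose by horizontal degree. The operator $d$ contributes the fibre differential, the $\mathcal L_j$, and contraction with the curvature of the horizontal distribution. The form $H_0$ contributes multiplication by vertical forms of degrees $3,2,1,0$. Multiplication by a 2-form is skew for the pairing. ∎

It follows that
$$d_{H_0}P_i=d_V\rho_i+\sum_jd\zeta_j\nabla_j\rho_i+\sum_j\epsilon_j(E_j\rho_i+\delta_{ij}d_V\tau)+\epsilon(\nabla_i\tau+\kappa\rho_i). \tag{2-3}$$
So all the $\Phi_{ij}$ are $d_{H_0}$-closed if and only if, for some vertical form $f$,
$$d_V\rho_i=0,\qquad \nabla_j\rho_i=\delta_{ij}f,\qquad E_j\rho_i+E_i\rho_j=-2\delta_{ij}d_V\tau. \tag{2-4}$$

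Orient $M$ by $-\epsilon\,\mathrm{vol}_V$, and put $e^i=e^{-A}d\zeta_i$ for $i=1,2,3$. Then $\Gamma=c^+(e^1)c^+(e^2)c^+(e^3)S$.

**Theorem 2-4.** *Suppose that the $\Phi_{ij}$ are $d_{H_0}$-closed and that*
$$\kappa\nu=2\langle f,\tau\rangle. \tag{2-5}$$
*Put $H=H_0+db$, and define $F$ by*
$$e^{3A}\Gamma F=e^b\big(d_{H_0}(\tau/h)-\epsilon f\big). \tag{2-6}$$
*Then $d_{H_0}P_i=e^{-b}F\,d\zeta_i$. Moreover $(1\text{-}1)$ holds for a family of generalized $G_2$ structures whose spinor pairs $(\chi_1,\chi_2)$ span a space of dimension at least 3.*

*Proof.* Conjugation by $e^b$ preserves the horizontal degree, the pairing and $\kappa$. So we may assume $b=0$.

Differentiating (2-1) and using (2-4) gives
$$\langle f,\rho_i\rangle=0,\qquad \mathcal L_j\nu=0,\qquad \langle\nabla_j\tau,\rho_i\rangle=-\delta_{ij}\langle f,\tau\rangle,\qquad 2\langle\nabla_j\tau,\tau\rangle=(\mathcal L_jh)\nu .$$
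On even forms, $1+S$ is twice the projection to $\Pi$. Hence (2-5) gives
$$(1+S)f=\kappa\tau/h,\qquad (1+S)\nabla_j\tau=(\mathcal L_j\log h)\tau-\kappa\rho_j. \tag{2-7}$$

Put $f_1=E_2\rho_3$, define $f_2,f_3$ cyclically, and put
$$f'_j=\nabla_j\tau+\kappa\rho_j,\qquad F'=f+\sum d\zeta_jf_j+\sum\epsilon_jf'_j.$$
By (2-3) and (2-4), $d_HP_i=F'd\zeta_i$. Further,
$$e^{3A}\Gamma F'=\epsilon\,Sf+e^{2A}\sum\epsilon_jSf_j-h^{-1}\sum d\zeta_jSf'_j .$$
By (2-7), $Sf=\kappa\tau/h-f$ and $-h^{-1}Sf'_j=\nabla_j(\tau/h)$. Since $E_1\rho_1=E_2\rho_2=E_3\rho_3$, Lemma 2-1 gives $e^{2A}Sf_j=E_j\tau/h$.

Thus $e^{3A}\Gamma F'$ agrees with (2-6) in horizontal degrees $1,2,3$. So $F-F'$ is divisible by $\epsilon$, and $d_HP_i=F\,d\zeta_i$.

Next put
$$\Psi_+=\psi_0+e^{23}\psi_1-e^{31}\psi_2-e^{12}\psi_3 .$$
For the standard frame this is $1-*\varphi$, where $\varphi=-e^{123}+e^1\omega_1-e^2\omega_2-e^3\omega_3$ is a $G_2$ form inducing $g$ and our orientation. By transitivity on frames, $(\Psi_+,\Gamma\Psi_+)$ is always a generalized $G_2$ structure. We have
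$$e^{2A-\phi}\Psi_-=\tfrac12(-\Phi_{11}+\Phi_{22}+\Phi_{33}),\qquad e^{3A-\phi}\Psi_+=\tau/h+\epsilon_1\rho_1-\epsilon_2\rho_2-\epsilon_3\rho_3 .$$
The first form is $d_H$-closed. Since $d_H(\epsilon_i\rho_i)=\epsilon f$ for each $i$, the second equation of (1-1) is (2-6). By (2-5), $\langle\rho_i,f'_i\rangle=\langle f,\tau\rangle$ for each $i$. So $g(\Psi_+,F)$ is a multiple of $(1+1-1-1)\langle f,\tau\rangle=0$.

Rotating the indices $1,2,3$ changes neither the hypotheses nor $F$. So for each unit vector $n\in\mathbb R^3$ we obtain a solution of (1-1) with
$$e^{2A-\phi}\Psi_-=\tfrac12\operatorname{tr}\Phi-\Phi(n,n).$$
These forms span a 6-dimensional space, since the $\Phi_{ij}$ are linearly independent. They depend quadratically on the spinor pairs, which therefore span at least 3 dimensions. ∎

### §2-3

The remaining equation is the Bianchi identity $d_HF=0$. Its failure is confined to a subbundle of rank 8.

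**Proposition 2-5.** *In Theorem 2-4 we have $d_HF=\epsilon\,\mathrm{Ob}$ for a vertical form $\mathrm{Ob}$. Suppose $F$ and $H$ are basic for a vector field $X$ with $d\zeta(X)\ne0$ on a dense set. Then $d_HF=0$.*

*Proof.* We have $(d_HF)\,d\zeta_i=d_H^2(e^bP_i)=0$ for each $i$, which gives the first claim. If $F$ and $H$ are basic, then $\iota_Xd_HF=0$. The part of this equation of horizontal degree 2 is $(\iota_X\epsilon)\,\mathrm{Ob}=0$. ∎

When the mass is non-zero, most of (2-4) follows from its lowest degrees.

**Lemma 2-6.** *Suppose $d_{H_0}P_i=(1+B_0)\,d\zeta_i$ in degrees $\le3$, for a 2-form $B_0$. Consider a point where $\rho_1=R-v/R$, with $R>0$ and $v=\nu/2$, and where $\rho_2,\rho_3$ are 2-forms. If*
$$(E_1\rho_1+d_V\tau)_{[3]}=0 \tag{2-8}$$
*at this point, then (2-4) holds there, with $f=1+B_0|_V+v/R^2$.*

*Proof.* The hypothesis gives (2-4) in vertical degrees $\le2$, and it gives $d_V\rho_i=0$. So $\nabla_j\rho_i=\delta_{ij}f+\nu_{ij}$ for vertical 4-forms $\nu_{ij}$. Note that $\langle f,\rho_1\rangle=0$. Differentiating (2-1),
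$$\delta_{ik}\mathcal L_j\nu=\delta_{ij}\langle f,\rho_k\rangle+\delta_{kj}\langle f,\rho_i\rangle-R(\delta_{k1}\nu_{ij}+\delta_{i1}\nu_{kj}).$$
The cases $i=k=2$ and $i=k=3$ together give $\mathcal L_j\nu=0$ and $\langle f,\rho_2\rangle=\langle f,\rho_3\rangle=0$. The case $k=1$ then gives $\nu_{ij}=0$.

Write $E_j=X_j+\xi_j$, and let $i,j\in\{2,3\}$. The 1-form part of the last equation of (2-4) gives
$$R\xi_i=-\iota_{X_1}\rho_i,\qquad R\xi_1=\iota_{X_i}\rho_i .$$
Since $\rho_i\rho_j=2\delta_{ij}v$, we obtain
$$(E_i\rho_j+E_j\rho_i)_{[3]}=-\iota_{X_1}(\rho_i\rho_j)/R=2\delta_{ij}(E_1\rho_1)_{[3]},$$
$$(E_1\rho_i+E_i\rho_1)_{[3]}=\xi_1\rho_i-\iota_{X_i}v/R=0 .$$
So (2-8) implies the whole 3-form part. ∎

## §3. Invariant triples

### §3-1

Regard $SO(3)$ as the set of oriented orthonormal bases $(y,\operatorname{Re}n,\operatorname{Im}n)$ of $\mathbb R^3$. Define a complex 1-form $\sigma$ and a real 1-form $\alpha$ by
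$$dy=\operatorname{Re}(\bar n\sigma),\qquad dn=-\sigma y+i\alpha n .$$
Then $d\sigma=i\alpha\sigma$ and $d\alpha=w$, where $w=\frac i2\sigma\bar\sigma$. Let $\tilde y,\tilde n,\Sigma,\tilde\alpha,W$ be the same objects on a second copy of $SO(3)$.

Let $\mathcal O$ be the quotient of $SO(3)\times SO(3)$ by simultaneous rotation of $n$ and $\tilde n$. The forms $w$, $W$, $\eta=\tilde\alpha-\alpha$ and $K=\operatorname{Re}(\bar\sigma\Sigma)$ descend to $\mathcal O$. With $d_\alpha=d-i\alpha\wedge$, we have
$$d\eta=W-w,\qquad d_\alpha\sigma=0,\qquad d_\alpha\Sigma=i\eta\Sigma,$$
$$w\Sigma=iK\sigma,\qquad wK=WK=0,\qquad K^2=-2wW .$$

We work on $\{(R,s):R,s>0\}\times\mathcal O$, with $\zeta=Ry$. An $\mathbb R^3$-valued form is written $yP_\parallel+\operatorname{Re}(\bar nP_\perp)$. For example,
$$(d\zeta)_\parallel=dR,\quad (d\zeta)_\perp=R\sigma,\quad \epsilon_\parallel=R^2w,\quad \epsilon_\perp=iR\,dR\,\sigma,\quad \epsilon=R^2dR\,w .$$
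The equations $d_{H_0}P_i=\hat F\,d\zeta_i$ become
$$d_{H_0}P_\parallel-\operatorname{Re}(\bar\sigma P_\perp)=\hat F\,dR,\qquad (d_\alpha-H_0)P_\perp+\sigma P_\parallel=R\hat F\sigma . \tag{3-1}$$

### §3-2

Let $r,p,q$ be functions of $(R,s)$. Subscripts $R$ and $s$ denote partial derivatives. Put
$$\beta=r_s,\qquad u=ds+is\eta,\qquad \theta=\Sigma+i\beta\sigma,$$
$$W_\theta=\tfrac i2\theta\bar\theta=W+\beta^2w-\beta K,\qquad v=s\,ds\,\eta\,W_\theta .$$
Take the kernel of $u$ and $\theta$ as the horizontal distribution, and define
$$\rho_\parallel=R-\frac vR,\qquad \rho_\perp=u\theta,\qquad \tau=\frac{r_R}R-p\,s\,ds\,\eta-qW_\theta+\frac{r_R}{R^3}v, \tag{3-2}$$
$$B_0=\frac1R\big(sK-d(s\beta\eta)+(Rr_R-2r)w\big),\qquad H_0=dB_0. \tag{3-3}$$

**Proposition 3-1.** *Suppose $p$, $q$ and $h:=pq-r_R^2/R^4$ are positive. Then (3-2) comes from a generalized hyperkähler triple. It satisfies the hypotheses of Theorem 2-4 if*
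$$R^3(ps-q_s)=s(1-\beta^2), \tag{3-4}$$
$$r_{RR}-\frac4Rr_R+\frac{2r-2s\beta}{R^2}+\frac Rs(qs\beta)_s=0. \tag{3-5}$$
*In that case $F_0=1$, $F_2=B_0+b$ and $H=dF_2$.*

*Proof.* **The triple.** Put $j=s\,ds\,\eta/q+W_\theta/p$ and
$$b=\frac{r_R}{R^3}\,j,\qquad g_V=\frac{\sqrt h}R\Big(\frac{|u|^2}q+\frac{|\theta|^2}p\Big),\qquad e^{-2A-2\phi}=R^2pq. \tag{3-6}$$
For the complex structure with $(1,0)$-forms $u,\theta$, the Kähler form of $g_V$ is $\omega=\sqrt h\,j/R$. Put $\mathfrak z=r_R/R+i\sqrt hR$, so that $|\mathfrak z|^2=R^2pq$. Then $\tau+i\sqrt h\rho_\parallel=\mathfrak z\exp(-b+i\omega)$. Hence
$$e^b(\tau+i\sqrt h\rho_\parallel)=\mathfrak z\,(1-\mathrm{vol}_V+i\omega),\qquad e^b\rho_\perp=u\theta .$$
Also (2-1) holds with $\nu=2v$. So the normalized forms are a rotation of the standard frame.

**Degrees $\le3$.** We check (3-1) with $\hat F=1+B_0$. Degree 1 is clear. Further,
$$P_{\parallel[2]}=Rr_Rw,\qquad P_{\perp[2]}=d_\alpha(s\Sigma)+(i\,dr-s\beta\eta)\sigma .$$
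Since $d_\alpha^2(s\Sigma)=-isw\Sigma=sK\sigma$ and $w\sigma=0$, we get $d_\alpha P_{\perp[2]}=RB_0\sigma$. This is the second equation. The first reads
$$d(P_{\parallel[2]}-RB_0)=\operatorname{Re}(\bar\sigma P_{\perp[2]}),$$
and both sides equal $d(2rw-sK)$.

**Higher degrees.** At a given point, rotate the indices so that $(y,\operatorname{Re}n,\operatorname{Im}n)$ is the standard basis, and apply Lemma 2-6. The purely horizontal parts of $W$ and $K$ are $\beta^2w$ and $2\beta w$. That of $d\eta$ is therefore $(\beta^2-1)w$. So the vector part of $E_1$ is dual to $\eta$, with coefficient $(\beta^2-1)/R^2$. The form $H_0$ vanishes on the fibres. Thus
$$(E_1\rho_1)_{[3]}=\frac{s(\beta^2-1)}{R^3}\,ds\,W_\theta,\qquad (d_V\tau)_{[3]}=(ps-q_s)\,ds\,W_\theta ,$$
and (2-8) is (3-4). Hence (2-4) holds, with
$$f=1-\frac1R\big((s\beta)_s\,ds\,\eta+s\beta W_\theta\big)+\frac v{R^2}.$$

**Equation (2-5).** From (3-3),
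$$RH_0=d(sK)+d(Rr_R-2r)\,w-dR\,B_0. \tag{3-7}$$
Its purely horizontal part gives
$$-R^2\kappa=r_{RR}-\frac2Rr_R+\frac{2r-s\beta(3-\beta^2)}{R^2}.$$
On the other hand,
$$R^2\,\frac{\langle f,\tau\rangle}{v}=R\Big(\frac{q(s\beta)_s}s+ps\beta\Big)-\frac2Rr_R .$$
So (2-5) says that the sum of these two right-hand sides vanishes. Eliminating $p$ by (3-4) turns this into (3-5).

Finally, a form of degree $\le2$ annihilated by all three $d\zeta_i$ is zero. Hence $e^{-b}F=1+B_0$ in degrees $\le2$. ∎

## §4. Construction of the solutions

### §4-1

Fix $0<m<1$ and use the polynomials (0-1). For $0\le t\le1$, the functions $Q,D,G$ are positive, and
$$D=U+t^2Q,\qquad U'=-2tQ .$$
Introduce coordinates $r>0$ and $0<t<1$ by
$$R=rt,\qquad s=r\sqrt U,\qquad\text{so that}\qquad s^2=r^2-(1+m)R^2+\frac{mR^4}{r^2}. \tag{4-1}$$
Then $s\,ds=rD\,dr-RQ\,dR$, so
$$\beta=\sqrt U/D,\qquad r_R=tQ/D .$$

**Lemma 4-1.** *The functions $r$, $q=Q/R$ and $p=G/(r^2RD^2)$ satisfy (3-4) and (3-5), with $h=3mQ/(r^4D)>0$.*

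*Proof.* Regard $a=r/R$ and $Q$ as functions of $z=s^2/R^2$. Then
$$z=a^2-(1+m)+ma^{-2},\qquad Q=1+m-2ma^{-2}.$$
Hence $a\,dz/da=2(z+Q)$, that is, $2(z+Q)a_z=a$. Multiplied by $R$, the left side of (3-5) is
$$4z^2a_{zz}+6za_z-2a+4(zQa_z)_z=2\big(z\,[\,2(z+Q)a_z-a\,]\big)_z=0 .$$
Equation (3-4) reads $R^3p=2Q_z+1-\beta^2$. It holds because $Q_z=2mt^4/D$ and $D^2-U=t^2Q-mt^4D$. Finally $h=Q(G-Q)/(r^2R^2D^2)=3mQ/(r^4D)$. ∎

With $L$ as in (0-2), we have
$$e^{2A}=\frac{r^2L^2}{3m},\qquad \sqrt h=\frac{L^2Q}{r^2D},\qquad dR^2+\frac{ds^2}Q=\frac DQ\,dr^2+\frac{r^2D}U\,dt^2 .$$
Substitute these in Definition 2-2 and (3-6). We obtain (0-2), with the unit radius metric
$$g_{AdS_4}=\frac{dr^2}{r^2}+\frac{r^2}{3m}\,g_{\mathbb R^{1,2}} .$$

Put $K_\theta=\operatorname{Re}(\bar\sigma\theta)=K-2\beta w$. Then $W=W_\theta+\beta K_\theta+\beta^2w$, and
$$Rb=\frac{s\,ds\,\eta}{rD}+\frac{rQD}{G}W_\theta .$$
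In $B_0+b$ the terms in $dr\,\eta$ cancel, and we find
$$F_2=a_1\,dt\,\eta+a_2\,tW_\theta+a_3\sqrt U\,tK_\theta+a_4\,t^3w, \tag{4-2}$$
where
$$a_1=\frac QD-\frac{4mt^2U}{D^2},\qquad a_2=\frac{Q(Q-mt^2D)-3mDU}{GD},$$
$$a_3=\frac{Q-mt^2D}{D^2},\qquad a_4=-\frac{Q^2D+mU^2}{D^3}.$$

### §4-2

Let $SO(3)\times SO(3)=PU(2)\times PU(2)$ act on $\mathbb{CP}^3=\mathbb P(M_2(\mathbb C))$. Each orbit contains exactly one of the points
$$[\operatorname{diag}(\sqrt{1+t},\sqrt{1-t})],\qquad 0\le t\le1 .$$
For $0<t<1$ we identify the orbit with $\mathcal O$, by letting the pair of bases $(y,n)$, $(\tilde y,i\tilde n)$ act on this point. The orbit $t=1$ is the quadric $S^2\times S^2$, and the orbit $t=0$ is $SO(3)$. The function $t^2$ is smooth on $\mathbb{CP}^3$.

**Proposition 4-2.** *The data $\zeta,g,A,\phi,\psi_0,\dots,\psi_3$ and $F_2$ extend smoothly to $M=\mathbb R_+\times\mathbb{CP}^3$. The extension is a generalized hyperkähler triple, with $b$ replaced by $0$ and $H_0$ by $H=dF_2$.*

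*Proof.* The functions $A$ and $\phi$ are smooth in $(r,t^2)$.

**Near $t=1$.** Here $R>0$. Choose local sections $n$ and $\tilde n_0$ over the two spheres, and write $\tilde n=e^{i\vartheta}\tilde n_0$. Then $se^{i\vartheta}$ is a smooth normal coordinate to the quadric, and $\eta-d\vartheta$ and $e^{-i\vartheta}\Sigma$ are smooth. The functions $r,p,q,\beta/s$ are smooth in $(R,s^2)$.

So $e^{i\vartheta}u$ and $e^{-i\vartheta}\theta$ extend to a smooth vertical coframe, and $sK$ and $s\beta\eta$ are smooth. Hence all the data in (3-2), (3-3) and (3-6) extend.

**Near $t=0$.** Polar decomposition gives a chart $(x,\varrho)\in B^3\times SO(3)$ on $\{t<1\}$. Here $x=ty$, and $\varrho$ is the rotation taking $(\tilde y,i\tilde n)$ to $(y,n)$. As a vector, $d\varrho\,\varrho^{-1}$ is
$$\Lambda_0=y\eta+\operatorname{Re}\big(\bar n(\Sigma+i\sigma)\big).$$
Since $\beta$ is smooth in $t^2$ and equals $1$ at $t=0$, the form
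$$\Lambda:=y\eta+\operatorname{Re}(\bar n\theta)=\Lambda_0+\frac{\beta-1}{t^2}\,x\times dx$$
is smooth. The triple $(\zeta,s,\varrho)$, with $\zeta=rx$, is a chart on $M$. So $(ds,\Lambda)$ is a smooth vertical coframe. The following forms are therefore smooth:
$$t\eta=x\cdot\Lambda,\qquad tW_\theta=\tfrac12x\cdot(\Lambda\times\Lambda),$$
$$dt\,\eta+tK_\theta=dx\cdot\Lambda,\qquad t^3w=\tfrac12x\cdot(dx\times dx).$$

Since $a_1(0)=a_3(0)$, the form (4-2) is smooth. The vertical metric is
$$g_V=\frac{\sqrt h}Qds^2+L^2\Big(\frac{QD}G|\Lambda|^2+\Big(\frac UD-\frac{QD}G\Big)\eta^2\Big).$$
It is smooth and positive, because $U/D$ and $QD/G$ both equal $1$ at $t=0$. Next,
$$e^b\rho=\zeta\,(1-\mathrm{vol}_V)+ds\,\Lambda+\frac s2\Lambda\times\Lambda+y\Big((\beta-1)\,ds\,\eta+\Big(\frac{rQD}G-s\Big)W_\theta\Big).$$
Both coefficients in the last bracket are $t^2$ times smooth functions of $(r,t^2)$. So $\psi_1,\psi_2,\psi_3$ are smooth, and they determine $\psi_0$. ∎

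By continuity the hypotheses of Theorem 2-4 hold on all of $M$. In particular $F$, given by (2-6), is smooth.

### §4-3

**Proposition 4-3.** *The forms $H$ and $F$ are pulled back from $\mathbb{CP}^3$, and $d_HF=0$.*

*Proof.* Let $X=r\,\partial/\partial r$ at fixed $t$. The metric $g$ is $X$-invariant, and $e^{3A}$ and the right side of (2-6) have weight 3. So $F$ is $X$-invariant. By (4-2), $F_2$ and $H$ are basic.

Since $X$ is dual to a multiple of $dr$, the condition $\iota_XF_k=0$ is equivalent to $dr\,\Gamma F_k=0$. So we must show that $C=d_{H_0}(\tau/h)-\epsilon f$ is divisible by $dr$ in degrees 1 and 3. The factor $e^b$ does not affect this.

We have $\tau_{[0]}/h=r^3/3m$, which settles degree 1. In degree 3, by homogeneity it suffices to restrict to $r=1$. There $\epsilon=d(t^3w/3)$, so
$$3m\,C_{[3]}=d\Big(\frac DQ\tau_{[2]}-B_0-mt^3w\Big).$$
On $r=1$,
$$\frac DQ\tau_{[2]}=\frac GD\,dt\,\eta-\frac1t\Big(DW+\frac UDw-\sqrt UK\Big),$$
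$$B_0=\frac1t\Big(\sqrt UK-\Big(\frac UD\Big)'dt\,\eta-\frac UDW-w\Big).$$
Using $U/D=1-t^2Q/D$ and $G/D=Q/D+3mt^2$, we find
$$\frac DQ\tau_{[2]}-B_0-mt^3w=d\Big(\Big(mt^3-\frac{tQ}D\Big)\eta\Big).$$
So $C_{[3]}$ vanishes on $r=1$, and $F$ is basic. Since $d\zeta(X)=\zeta$, Proposition 2-5 gives $d_HF=0$. ∎

**Theorem 4-4.** *The fields (0-2), (4-2), $H=dF_2$ and (2-6) form a smooth solution of massive type IIA supergravity on $AdS_4\times\mathbb{CP}^3$, with $F_0=1$ and $\mathcal N\ge3$. It is invariant under $SO(3,2)\times SO(3)\times SO(3)$.*

*Proof.* The fields are smooth by Proposition 4-2, and invariant under $SO(3)\times SO(3)$ by construction. By Proposition 4-3, the form $e^{3A}\mathrm{vol}_3\,\Gamma F$ is the volume form of $AdS_4$ times a form on $\mathbb{CP}^3$. So the fields are also $SO(3,2)$-invariant.

The manifold $M$ is spin and simply connected, so the spinor pairs of Theorem 2-4 are globally defined. By Theorem 1-1 they give at least three independent Lorentz doublets of Killing spinors. These are invariant under translations of $\mathbb R^{1,2}$ and have dilation weight $\frac12$. Each doublet therefore generates a copy of the 4-dimensional spin representation of $\mathfrak{so}(3,2)$, and $\mathcal N\ge3$.

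The field equations follow from Proposition 4-3 and Theorem 1-2. ∎

At $m=0$ the internal metric in the bracket of (0-2) is the Fubini–Study metric of [ABJM], and (4-2) is its Kähler form.

## §5. Periods

### §5-1

Put $\varpi=d(t\eta)$. This is a smooth closed form on $\mathbb{CP}^3$, and it restricts to $W-w$ on the quadric. Hence $[\varpi]=4\pi\mathfrak h$ for a generator $\mathfrak h$ of $H^2(\mathbb{CP}^3,\mathbb Z)$. Since $H=dF_2$, the form
$$e^{-F_2}F=1+\mathcal P_4+\mathcal P_6$$
is closed.

**Proposition 5-1.** *We have*
$$[\mathcal P_4]=-\frac{1-m}2[\varpi]^2,\qquad [\mathcal P_6]=\frac{1+3m}3[\varpi]^3 .$$

*Proof.* The forms are basic, so we may compute on the slice $R=1$, where $r=1/t$. Primes now denote $d/ds$. Put $\gamma=s\beta$. Homogeneity gives $r_R=r-\gamma$, $r_{RR}-r_R=s\gamma'-r$ and $\beta_R=-s\beta'$. On the slice,
$$B_0=-\gamma'\,ds\,\eta-\gamma W+sK-rw .$$

Put $\hat F=e^{-b}F$. The first equation of (3-1) simplifies to
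$$\hat F\,dR=d_{H_0}\rho_\parallel+R^2w\,d_{H_0}\tau-\operatorname{Re}(\bar\sigma\rho_\perp).$$
By (3-7), $wH_0=-dR\,wB_0/R$. Also $H_0v=-\kappa\epsilon v$. On the slice, (2-5) gives $wB_0\tau_{[2]}=(\kappa+2r_R)wv$. Therefore, on the slice,
$$\hat F_4=-\partial_R(v/R)+w\,(\partial_R\tau_{[2]}+r_RB_0),\qquad \hat F_6=s(s\gamma'-r)\,ds\,\eta\,wW .$$

Now $\mathcal P_4=\hat F_4-\frac12B_0^2$. The terms in $ds\,\eta\,K$ cancel, and
$$\mathcal P_4=\pi_0\,wW+(s-\gamma\gamma')\,ds\,\eta\,W+\pi_1\,ds\,\eta\,w,$$
where $\pi_0=-q_R+s^2+\gamma^2-2r\gamma$. Closedness gives $\pi_1=\pi_0'+s-\gamma\gamma'$.

Here $-q_R=Q+4mt^2U/D$ and $\gamma=U/(tD)$. On the quadric we therefore have $\mathcal P_4=(1-m)wW$, while $\varpi^2=-2wW$. Restriction to the quadric is injective on $H^4$, which proves the first formula.

Next,
$$\mathcal P_6=\hat F_6-B_0\mathcal P_4-\tfrac16B_0^3=\big((\gamma\pi_0)'-\gamma^2\gamma'+s^2r'\big)\,ds\,\eta\,wW .$$
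By (4-1) this is $d\Upsilon\,\eta\,wW$, with
$$\Upsilon=\gamma\pi_0-\frac{\gamma^3}3+\frac{r^3}3-(1+m)r-\frac mr .$$
The function $\Upsilon$ is an odd rational function of $t$. It has a finite limit at $t=0$, because $\mathcal P_6$ is smooth on $\mathbb{CP}^3$. So $\Upsilon=0$ at $t=0$. At $t=1$ we have $\Upsilon=-\frac23(1+3m)$. Comparison with $\varpi^3=d(-2t^3)\,\eta\,wW$ proves the second formula. ∎

### §5-2

For $\ell,\mu>0$, the equations and the supersymmetry are preserved by the rescaling
$$(g_{10},\,H,\,e^{-\phi},\,F_k)\longmapsto(\ell^2g_{10},\ \ell^2H,\ \mu\ell\,e^{-\phi},\ \mu\ell^kF_k).$$
We use units with $2\pi\sqrt{\alpha'}=1$. Given a potential $B$ for $H$, the *Page fluxes* are defined by
$$[e^{-B}F]=n_0+n_2\mathfrak h+n_4\mathfrak h^2+n_6\mathfrak h^3 .$$

**Theorem 5-2.** *Let $n_0>0$, and let $I_2,I_3$ be as in §0. There is a rescaled solution of Theorem 4-4 with Page fluxes $(n_0,n_2,n_4,n_6)$ if and only if $I_2>0$ and $I_3>I_2^{3/2}$. The parameters $m,\ell,\mu$ are then unique.*

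*Proof.* We must have $\mu=n_0$. The potential $B$ differs from $F_2/F_0$ by a closed form, whose class is fixed by $n_2$. Put $\lambda=4\pi\ell^2$. By Proposition 5-1, the remaining condition is
$$e^{-n_2\mathfrak h/n_0}\sum_kn_{2k}\mathfrak h^k=n_0\Big(1-\frac{1-m}2\lambda^2\mathfrak h^2+\frac{1+3m}3\lambda^3\mathfrak h^3\Big).$$
This says
$$I_2=(n_0\lambda)^2(1-m),\qquad I_3=(n_0\lambda)^3(1+3m). \tag{5-1}$$
The function $(1+3m)/(1-m)^{3/2}$ increases from $1$ to $\infty$ on $(0,1)$, and the claim follows. ∎

For the fluxes $(n_0,k,0,N)$, the parameter $m$ is the unique root in $(0,1)$ of
$$\frac{1+3m}{(1-m)^{3/2}}=1+\frac{3n_0^2N}{k^3}.$$

**Remark 5-3.** The following check is not used in the proofs. Before rescaling, the internal volume form satisfies
$$e^{-2\phi}L^2\,\mathrm{vol}_6=(3m)^{3/2}\,t^2Q\,|dt\,\eta\,wW|,$$
and $\int_{\mathcal O}|\eta\,wW|=32\pi^3$. So the holographic free energy of the rescaled solution is
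$$16\pi^3\int e^{-2\phi}L^2\,\mathrm{vol}_6=\frac{\sqrt3\,\pi}{10}\,n_0^2\lambda^5m^{3/2}(5-m).$$
By (5-1), for the fluxes $(n_0,k,0,N)$ this is asymptotic to
$$\frac{\sqrt2\,\pi}3\,k^{1/2}N^{3/2}\quad(m\to0),\qquad \frac{3^{13/6}\pi}{5\cdot2^{7/3}}\,n_0^{1/3}N^{5/3}\quad(m\to1).$$
The first is the field theory value for the massless theory [DMP]. The second is the value given by the large $N$ field theory formula of [FS] for the conifold quiver, which underlies the theory of [GT1].
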